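\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\M}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GIT}{GIT}
\DeclareMathOperator{\CM}{CM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
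\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Genus six curves and K-stability for all coefficients]{Genus Six Curves and K-stability for All Coefficients: the Hassett--Keel Program up to $\alpha=3/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao identified the K-moduli space $\M^K(c)$ of quintic del Pezzo pairs with a log canonical model $\M_6(\alpha(c))$ for $c\le 11/52$. We extend both sides of this identification to the whole log Fano range $0<c<1/2$. The space $\M^K(c)$ is the Proj of the ring of log pluricanonical forms on $\M_6$ with a prescribed multiplicity along the trigonal and plane quintic loci. The space $\M_6(\alpha(c))$ parameterizes the pairs that are K-polystable with respect to du Val degenerations. We find all walls of the Hassett--Keel program for $\M_6$ with $\alpha\le 3/8$, and show that $\M_6(3/8)$ is a Looijenga compactification.
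\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be the smooth del Pezzo surface of degree $5$. Up to $\Aut(\Sigma)=\mathfrak S_5$, a general curve of genus six occurs exactly once in $|-2K_\Sigma|$. The K-moduli spaces $\M^K(c)$, $0<c<1/2$, which compactify the space of pairs $(\Sigma,cD)$ with $D\in|-2K_\Sigma|$, are therefore birational models of $\M_6$. They were described in \cite{Zha22}. The Hassett--Keel program concerns a second family of models,
$$\M_6(\alpha)=\Proj\bigoplus_{m\ge0}H^0\big(\M_6,m(K_{\M_6}+\alpha\delta)\big),\qquad K_{\M_6}=13\lambda-2\delta .$$
Its first steps, down to the wall $\alpha=2/3$, were constructed in \cite{HH09,HH13,AFS17}. At the other end, M\"uller \cite{Mul14} proved that $\M_6(\alpha)$ is a point for $\alpha=16/47$ and is $|-2K_\Sigma|/\mathfrak S_5$ for $16/47<\alpha\le35/102$. Fedorchuk \cite{Fed18} constructed the next model. Put
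$$k=\frac{15c}{1-2c},\qquad \alpha(c)=\frac{32-19c}{94-68c}=\frac{32+3k}{94+8k}.$$
The main theorem of Zhao's paper \cite{Zha23} is that $\M^K(c)\simeq\M_6(\alpha(c))$ for $c\le11/52$, that is, for $\alpha\le97/276$. As remarked there, the two families are not expected to agree any further. We determine what becomes of each side for all $c<1/2$, that is, for all $\alpha<3/8$.

Our first result recovers every K-moduli space from $\M_6$. Let $T$ and $Q$ be the closures in $\M_6$ of the loci of trigonal curves and of plane quintics.

\begin{theorem}\label{A} \textup{(Theorem \ref{thmK})}
Let $0<c<1/2$ be rational, and set $\alpha=\alpha(c)$ and $\gamma=\frac{11}{4}-3\alpha$. Then
$$\M^K(c)\simeq\Proj\bigoplus_{m\ge0}\Big\{s\in H^0\big(\M_6,m(K_{\M_6}+\alpha\delta)\big):\ \mult_Ts\ge m\gamma,\ \mult_Qs\ge m\gamma\Big\}.$$
The condition along $T$ holds automatically for $c\le11/52$, and the condition along $Q$ for $c\le1/4$. For $c=1/2$, the right hand side is the Baily--Borel compactification of the Artebani--Kond\=o period space.
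\end{theorem}

Zhao's theorem is the case in which both conditions are automatic. Our second result describes the log canonical models themselves by Futaki invariants. Let $X$ be a quintic del Pezzo surface with at worst du Val singularities and let $D\in|-2K_X|$. We call $(X,cD)$ \emph{du Val K-semistable} if the Futaki invariant is non-negative for every anticanonical test configuration whose central surface is again du Val (Definition \ref{defDV}).

\begin{theorem}\label{B} \textup{(Theorems \ref{thmDV} and \ref{thmHK})}
For every rational $0<c<1/2$, the du Val K-semistable pairs $(X,cD)$ form a smooth Artin stack with good moduli space $\M_6(\alpha(c))$. These spaces are the VGIT quotients of a single normal projective variety.
\end{theorem}

There are only seven du Val quintic del Pezzo surfaces, so the walls can be computed.

\begin{theorem}\label{C} \textup{(Theorem \ref{thmWalls})}
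The walls of the Hassett--Keel program for $\M_6$ in the interval $(16/47,3/8]$ are exactly the following values of $\alpha$.
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc|ccccccc}
k&1&2&3&4&5&6&7&8&10&12&20&\infty\\ \hline
c&\frac1{17}&\frac2{19}&\frac17&\frac4{23}&\frac15&\frac29&\frac7{29}&\frac8{31}&\frac27&\frac4{13}&\frac4{11}&\frac12\\
\alpha&\frac{35}{102}&\frac{19}{55}&\frac{41}{118}&\frac{22}{63}&\frac{47}{134}&\frac{25}{71}&\frac{53}{150}&\frac{28}{79}&\frac{31}{87}&\frac{34}{95}&\frac{46}{127}&\frac38
\end{array}$$
The wall-crossings with $1<k<\infty$ are flips.
\end{theorem}

The first five walls are those of \cite{Zha23}, where $19/55$ is misprinted as $29/55$. Of the $24$ K-moduli walls listed in \cite{Zha22}, exactly eleven are thus Hassett--Keel walls. In particular $c=11/52$ is not one, as was predicted in \cite{Zha23}. The last model in the table has a Hodge-theoretic description.

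\begin{theorem}\label{D} \textup{(Theorem \ref{thmL})}
The space $\M_6(3/8)$ is the Looijenga compactification of the complement of the trigonal and plane quintic divisors in the Artebani--Kond\=o period space.
\end{theorem}

We do not treat the range $3/8<\alpha<2/3$, which corresponds to no log Fano coefficient. In genus four, the whole program and its relation to K-moduli are worked out in \cite{ADLW25,ADLLZ26}.

The VGIT quotients in \cite{Zha23} have degree $5$ over $\M_6$. To get birational ones, we encode a pair by its Lagrangian data, a construction from the theory of Gushel--Mukai varieties \cite{IM11,DK18,DK20}. Theorem \ref{B} is proved by improving a destabilizing test configuration until its central surface is du Val, an idea modelled on \cite{LX14}. The divisors over $T$ and $Q$ used for Theorem \ref{A} appear in \cite{AK11,Gol18,Zha22}. The results of \cite{Zha22} on which we rely are collected in Theorem \ref{zhao}.

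\section{Preliminaries}

We work over $\mathbb C$. Divisor classes on moduli spaces are taken on the stacks, and section rings are taken in sufficiently divisible degrees. An open subset is \emph{big} if its complement has codimension at least $2$. We use several times the following consequence of Zariski's Main Theorem: a morphism between smooth stacks of the same dimension is an open immersion if it is injective on isomorphism classes and bijective on automorphism groups.

\subsection{Geometry of the parameter space}

A \emph{du Val quintic} is a del Pezzo surface of degree $5$ with at worst du Val singularities. Let $V$ be a vector space of dimension $5$, and let $\Gr\subset\PP^9$ be the Grassmannian of its $2$-dimensional quotients. The linear forms on $\PP^9$ are $\wedge^2V$, and the Pl\"ucker quadrics are $\wedge^4V\subset\Sym^2\wedge^2V$. A $4$-dimensional subspace $R\subset\wedge^2V$ cuts out a subscheme $X_R\subset\Gr$.

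\begin{lemma}\label{dP}
The subspaces $R$ for which $X_R$ is a du Val quintic form a big open subset of $\Gr(4,\wedge^2V)$. Its quotient stack by $\PGL(V)$ is the stack of du Val quintics.
\end{lemma}

\begin{proof}
A general line in $\Gr(4,\wedge^2V)$ gives a Lefschetz pencil on a smooth threefold section of $\Gr$. It therefore lies in our open set, which is thus big.

By \cite{BE77}, the ideal of a du Val quintic $X\subset\PP^5$ is generated by the vector $p$ of Pfaffians of a skew $5\times5$ matrix $M$ of linear forms. The entries of $M$ span all linear forms because $X$ is not a cone. So $X\simeq X_R$ for some $R$. By uniqueness of minimal resolutions, any other such matrix is congruent to $Mg$ for some $g\in\GL_5$. From $p^tMg=0$ and skew-symmetry we get $Mgp=0$. Hence $gp\in\mathbb Cp$ and $g$ is scalar. Thus every isomorphism $X_R\simeq X_{R'}$ comes from an element of $\PGL(V)$, which is determined by its action on the space $\wedge^4V$ of quadrics. Both stacks are smooth of dimension $0$, so they are isomorphic.
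\end{proof}

Let $\cP$ be the stack of pairs $(X,D)$ with $X$ a du Val quintic and $D\in|-2K_X|$ arbitrary. It is smooth and irreducible of dimension $15$. Fix a vector space $V_6$ of dimension $6$ and put $G=\PGL(V_6)$. Let $\LG$ be the Grassmannian of subspaces $A\subset\wedge^3V_6$ that are Lagrangian for the wedge product. Our parameter space is
$$Z=\big\{(A,V_5)\in\LG\times\Gr(5,V_6):\ d:=\dim(A\cap\wedge^3V_5)\ge4\big\}.$$
It is a fiber bundle over $\Gr(5,V_6)$ whose fiber is a Schubert variety. So $Z$ is normal and irreducible, and the locus $d\ge5$ has codimension $\binom62-\binom52=5$.

Put $V=V_5^*$, and choose $e_0\in V_6\setminus V_5$ and a volume form on $V_5$. Then $\wedge^3V_6=\wedge^2V\oplus(e_0\wedge\wedge^2V^*)$. A Lagrangian with $d=4$ is determined by $R=A\cap\wedge^2V$ together with a symmetric map $R^\perp\to\wedge^2V/R$, that is, a quadric $\bar q\in\Sym^2(\wedge^2V/R)$. Changing the choices rescales $\bar q$ and adds to it an arbitrary Pl\"ucker quadric (cf.\ \cite{DK18}). We say that $q\in\Sym^2\wedge^2V$ \emph{represents} $(A,V_5)$ if it lifts $\bar q$ for some such choice.

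Let $Z^\circ\subset Z$ be the locus where $d=4$, the scheme $X_R$ is a du Val quintic, and $\bar q$ does not vanish on $X_R$. By Lemma \ref{dP}, it is a big open subset, and $(A,V_5)\mapsto(X_R,\{\bar q=0\})$ induces an isomorphism
$$[Z^\circ/G]\simeq\cP .$$
We use the $G$-linearized $\mathbb Q$-line bundles
$$h=\cO_Z(1,0),\qquad\theta=\cO_Z(5,6),\qquad \cL_k=\theta+kh,\qquad\cL_\infty=h.$$
The class $\cL_k$ is ample for $0<k<\infty$. On the locus $d=4$, let $v,r,u$ be the $\GL(V_6)$-equivariant first Chern classes of $V$, $R$ and $(V_6/V_5)\otimes\det V$.

\begin{prop}\label{classes}
On the locus $d=4$ we have $h=4v-2r-u$ and $\theta=16v-10r$. Let $\pi:(\mathcal X,\cD)\to\cP$ be the universal pair, $K$ its relative canonical class, and $\mathcal E_i=\pi_*\cO(-iK)$. Then
$$2K+\cD=\pi^*h,\qquad\theta=-2c_1(\mathcal E_1),\qquad c_1(\mathcal E_2)=5c_1(\mathcal E_1).$$
\end{prop}

\begin{proof}
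The bundle $A$ is an extension of $(V_6/V_5)\otimes R^\perp$ by $R\otimes\det V^*$. Hence $c_1(A)=2r-14v+6u$, while $c_1(V_6)=u-2v$. It follows that
$$\cO(1,0)=5c_1(V_6)-c_1(A)=4v-2r-u,\qquad\cO(0,6)=6c_1(V_6/V_5)-c_1(V_6)=5u-4v.$$
Let $H$ be the Pl\"ucker class of $\Gr$. Then $\cD=2H-u$, and adjunction gives $-K=H+r-2v$. Therefore
\begin{align*}
c_1(\mathcal E_1)&=(4v-r)+6(r-2v)=5r-8v,\\
c_1(\mathcal E_2)&=7(4v-r)-4v+32(r-2v)=25r-40v.\qedhere
\end{align*}
\end{proof}

\subsection{Variation of GIT}\label{vgit}

For $k\in\mathbb Q_{>0}\cup\{\infty\}$, put $\M^{\GIT}(k)=\Proj\bigoplus_mH^0(Z,m\cL_k)^G$, and let $Z^{ss}(k)$ be the locus where some invariant of positive degree is non-zero. For a one-parameter subgroup (1-PS) $\rho$, let $\mu^k(x,\rho)$ be the weight of $\cL_k$ at $\lim_{\tau\to0}\rho(\tau)x$. We allow rational weights. For finite $k$, the point $x$ is $k$-semistable if and only if $\mu^k(x,\rho)\ge0$ for all $\rho$. In that case, the limit is semistable whenever $\mu^k(x,\rho)=0$.

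We recall two facts from \cite{Tha96}. For $k'$ near a finite $k$, we have $Z^{ss}(k')\subseteq Z^{ss}(k)$, which gives a morphism $\M^{\GIT}(k')\to\M^{\GIT}(k)$. If the inclusion is strict, then $k$ is \emph{critical}, by which we mean that some point of $Z^{ss}(k)$ is fixed by a 1-PS with non-zero weight on $\cL_{k'}$ for $k'\ne k$. We use the same term when $k=\infty$.

\subsection{K-moduli spaces}\label{Kmod}

Let $\cM^K(c)$ be the stack of K-semistable pairs with good moduli space $\M^K(c)$. The CM class $\lambda_{\CM,c}=-\pi_*(-K-c\cD)^3$ descends to an ample class on $\M^K(c)$. Its weight on a test configuration is a positive multiple of the Futaki invariant; see \cite{ADL24} and \cite[Section 2]{Zha22}.

Two families of non-Gorenstein pairs will be needed. Let $(S,C,L)$ be one of the following.
\begin{itemize}
\item[(T)] $S=\PP^1\times\PP^1$, with $C$ of bidegree $(3,4)$ and $L$ of bidegree $(1,0)$.
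\item[(Q)] $S=\PP^2$, with $C$ a quintic and $L$ a line.
\end{itemize}
Let $B\subset|C|\times|L|$ be the big open set where $C$ is irreducible and at worst nodal, and $L$ misses the nodes. Blow up the scheme $C\cap L$. The resulting surface $\widetilde X$ has du Val singularities, and the strict transforms $\widetilde C\simeq C$ and $\widetilde L$ are disjoint and lie in its smooth locus. We have $\widetilde L^2=-4$, $\widetilde C^2=20$ and $\widetilde C+\widetilde L\sim-2K_{\widetilde X}$. Since $C-L$ is ample, $\widetilde L$ is the only curve disjoint from $\widetilde C$. Contracting it gives a quintic del Pezzo surface $X$ with a $\frac14(1,1)$ point, and a curve $D\simeq C$ in $|-2K_X|$. We call $(X,D)$ a pair of type (T) or (Q).

\begin{theorem}\label{zhao} \textup{(\cite[Theorems 1.1, 1.3 and 1.4]{Zha22})}
\begin{enumerate}
\item The stack $\cM^K(c)$ is smooth and irreducible, and its surfaces have Gorenstein index at most $2$. For $c\le1/17$ we have $\M^K(c)\simeq|-2K_\Sigma|/\mathfrak S_5$.
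\item The general pair whose surface has one $A_1$ point is K-stable for $c>1/17$. The general pair of type \textup{(T)} is K-stable for $c>11/52$, and that of type \textup{(Q)} for $c>1/4$.
\item The space $\M^K(c)$ undergoes a divisorial contraction at $c=\frac1{17}$, and flips at $c=\frac2{19},\frac17,\frac4{23},\frac15$.
\item For $c$ close to $1/2$, the ample model of the Hodge line bundle on $\M^K(c)$ is the Baily--Borel compactification of the period space of \cite{AK11}.
\end{enumerate}
\end{theorem}

We also use two standard facts (cf.\ \cite{ADL24}). If $(X,\frac12D)$ is klt, then $(X,cD)$ is K-stable for $c$ close to $1/2$. If $(\Sigma,\frac12D)$ is log canonical, then $(\Sigma,cD)$ is K-stable for all $c<1/2$, by interpolation with the K-stable surface $\Sigma$.

Let $\cP^\circ\subset\cP$ be the locus where $D$ is irreducible, at worst nodal, and contained in the smooth locus of $X$. It is big, since it contains the general curve on every du Val quintic and the general point of the irreducible discriminant in $|-2K_\Sigma|$. With Theorem \ref{zhao}(2), this shows that
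\begin{equation}\label{big}
\text{for $c>1/17$, the K-stable pairs form a big open substack of $\cP$.}
\end{equation}

\section{Stability of points in $Z$}

Throughout this section $0<k<\infty$.

\subsection{The numerical criterion}

Fix $R$, and let $\rho$ be a 1-PS of $\GL(V)$. Write $v(\rho)$ for the sum of its weights, $r(\rho)$ for the least weight occurring in the Pl\"ucker vector of $R$, and $u(\rho,q)$ for the least weight occurring in $q\in\Sym^2\wedge^2V$, with $u(\rho,0)=+\infty$. Put
$$\theta_R(\rho)=16v(\rho)-10r(\rho),\qquad h_R(\rho,q)=4v(\rho)-2r(\rho)-u(\rho,q).$$
Neither changes when $\rho$ is multiplied by a scalar 1-PS.

\begin{prop}\label{HM}
Points of $Z$ with $d\ge5$ are $k$-unstable. A point $x$ with $d=4$ is $k$-semistable if and only if
\begin{equation}\label{crit}
\theta_R(\rho)+k\,h_R(\rho,q)\ge0
\end{equation}
for all $\rho$ and all $q$ representing $x$. If $x$ is $k$-stable, the inequality is strict for non-scalar $\rho$. If $x$ is $k$-unstable and fixed by a torus, then \eqref{crit} fails for some $\rho$ commuting with that torus.
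\end{prop}

\begin{proof}
Given $e_0$, $\rho$ and $u\in\mathbb Q$, let $\rho_u$ be the 1-PS of $\GL(V_6)$ that acts on $V_5$ dually to $\rho$, and on $e_0$ with weight $u-v(\rho)$. Every weighted filtration of $V_6$ can be split compatibly with $V_5$, so it is enough to test these subgroups. The function $u\mapsto\mu^k(x,\rho_u)$ is continuous and piecewise linear. By the expressions for $\cO(1,0)$ and $\cO(0,6)$ in terms of $A$, $V_5$ and $V_6$, its slope is
$$(k+5)(d_0-5)+5,$$
where $d_0$ is the value of $d$ at the limit point. If $d\ge5$, then $\rho$ trivial and $u=-1$ give a negative weight.

Suppose that $d=4$. Then $\rho_u(\tau)$ sends $(R,\bar q)$ to $(\rho(\tau)R,\tau^{-u}\rho(\tau)\bar q)$. Let $u_0$ be the maximum of $u(\rho,q)$ over the lifts $q$ of $\bar q$. For $u\le u_0$ we have $d_0=4$, and Proposition \ref{classes} gives
$$\mu^k(x,\rho_u)=\theta_R(\rho)+k\big(4v(\rho)-2r(\rho)-u\big).$$
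For $u>u_0$ we have $d_0\ge5$, so the slope is positive. The infimum over $u$ is therefore the value at $u_0$, which proves the criterion and the statement on stable points. Finally, Kempf's destabilizing filtration \cite{Kem78} is invariant under any torus fixing $x$, and its splitting can be chosen equivariantly.
\end{proof}

\subsection{Surfaces that are not du Val}

For a subspace $F\subset V$, let $\rho_F$ act with weight $1$ on $F$ and weight $0$ on a complement. Then
$$r(\rho_F)=\dim\big(R\cap(F\wedge V)\big)+\dim(R\cap\wedge^2F).$$
Call $F$ \emph{bad} for $R$ if $\dim F=1$, $2$ or $4$, and $r(\rho_F)\ge2$, $4$ or $7$ respectively. This is a closed condition on $F$. In the three cases, all weights of $\rho_F$ on $\Sym^2\wedge^2V$ are at least $0$, $0$ and $2$. So a bad subspace satisfies
\begin{equation}\label{badineq}
\theta_R(\rho_F)<0\qquad\text{and}\qquad h_R(\rho_F,q)\le0\ \text{ for every }q.
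\end{equation}

\begin{lemma}\label{bad}
If no subspace is bad for $R$, then $X_R$ is a du Val quintic.
\end{lemma}

\begin{proof}
Let $Y=\PP(R)\cap\Gr(2,V)\subset\PP(R)=\PP^3$ be the scheme of decomposable vectors in $R$. It contains no line, because the planes parameterized by a line share a vector, which would span a bad subspace. The embedded tangent space to $\Gr(2,V)$ at $[F]$ is $\PP(F\wedge V)$. As $F$ is not bad,
\begin{equation}\label{tang}
\dim\big(R\cap(F\wedge V)\big)\le2\qquad\text{for all }[F]\in Y.
\end{equation}
So the tangent spaces of $Y$ have dimension at most $1$.

We claim that $Y$ is finite. Otherwise it has a component $\Gamma$ that is a smooth curve. Since $Y$ is a one-dimensional intersection of quadrics in $\PP^3$, the curve $\Gamma$ is a conic, a twisted cubic or an elliptic quartic. Let $\cU\subset V\otimes\cO_\Gamma$ be the tautological rank two bundle. A non-zero section $w$ of $\cU$ would put $\Gamma$, and hence its span, inside the linear space $\PP(w\wedge V)\subset\Gr(2,V)$. Then $Y$ would contain a line. Thus $H^0(\cU)=0$.

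If $\Gamma$ is a conic or an elliptic quartic, it follows that $h^0(\cU^*)=4$. So $\cU\subset F\otimes\cO_\Gamma$ for some $F$ of dimension $4$. Then $\dim(R\cap\wedge^2F)\ge3$, and $F$ is bad. If $\Gamma$ is a twisted cubic, then $\cU=\cO(-1)\oplus\cO(-2)$. The plane $F$ spanned by the fibers of $\cO(-1)$ satisfies $R\subset F\wedge V$, so it is bad. This proves the claim.

For $p\in\Gr$, let $V_p\subset V$ be the corresponding $3$-dimensional kernel. The linear forms vanishing at $p$ are $V_p\wedge V$, and those vanishing to order two on $\Gr$ at $p$ are $\wedge^2V_p$. All elements of $\wedge^2V_p$ are decomposable. So if the intersection defining $X_R$ is not transverse at $p$, there is $[F]\in Y$ with $F\subset V_p$. Suppose that two points $p\ne p'$ give the same $F$. Then $R$ and the $7$-dimensional space $F\wedge V$ both lie in the $8$-dimensional space of forms vanishing at $p$ and $p'$, contradicting \eqref{tang}.

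Hence there are finitely many non-transverse points. So $X_R$ is a normal Gorenstein surface of degree $5$ with $-K=\cO(1)$. Its embedding dimension at $p$ is $2+\dim(R\cap\wedge^2V_p)$, which is at most $3$ because $Y$ contains no line. Thus $X_R$ is not a cone over an elliptic normal quintic, and it is du Val by \cite{HW81}.
\end{proof}

\begin{corollary}\label{ssDV}
We have $Z^{ss}(k)\subset Z^\circ$.
\end{corollary}

\begin{proof}
By Proposition \ref{HM}, Lemma \ref{bad} and \eqref{badineq}, a semistable point has $d=4$ and $X_R$ du Val. If $\bar q$ vanished on $X_R$, then $q=0$ would represent the point and violate \eqref{crit}.
\end{proof}

\subsection{Surfaces with a torus action}\label{tori}

There are six singular du Val quintics, denoted $X_1,X_2,X_3,X_4,X_{1,1},X_{1,2}$, where the subscripts list the $A_n$ singularities. A maximal torus $\mathbb T\subset\Aut(X)$ has rank one for the first four, and the last two are toric \cite{CP21}. Let $b$ be $-2$ times the sum of the weights of $\mathbb T$ on $H^0(-K_X)$.

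The first four surfaces are the anticanonical models of the blow-ups of $\PP^2$ in the base schemes of the following systems of cubics. Multiplying the listed polynomials by $\partial_x\wedge\partial_y$ gives a basis of $H^0(-K_X)$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|l|c}
X&\text{cubics}&\text{weights of }x,y&\text{weights on }H^0(-K_X)&b\\ \hline
X_1&x,y,x^2,xy,y^2,xy(x-y)&1,1&-1,-1,0,0,0,1&2\\
X_2&1,x,y,x^2,xy,xy(x-y)&1,1&-2,-1,-1,0,0,1&6\\
X_3&1,x,y,x^2,xy,y(y-x^2)&1,2&-3,-2,-1,-1,0,1&12\\
X_4&1,x,y,x^2,xy,y^2-x^3&2,3&-5,-3,-2,-1,0,1&20
\end{array}$$
For the toric surfaces, the weights are the lattice points of the anticanonical polygon:
\begin{align*}
X_{1,1}&:\ (0,0),(1,0),(0,1),(-1,0),(-1,-1),(0,-1),& b&=(2,2);\\
X_{1,2}&:\ (0,0),(1,0),(0,1),(-1,0),(-1,-1),(-2,-1),& b&=(6,2).
\end{align*}
In every case, the weights on $H^0(-2K_X)$ are the sums of two listed weights.

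Let $f\in H^0(-2K_X)$ define $D$, and let $N(f)$ be the convex hull of the weights occurring in $f$. By Proposition \ref{classes}, a 1-PS $\rho$ of $\mathbb T$ gives a degeneration of $(X,D)$ on which $\cL_k$ has weight
\begin{equation}\label{newton}
\langle\rho,b\rangle-k\min_{p\in N(f)}\langle\rho,p\rangle .
\end{equation}
This is non-negative for all such $\rho$ if and only if $b/k\in N(f)$.

\begin{prop}\label{candidates}
Every finite critical value lies in $\{1,2,3,4,5,6,7,8,10,12,20\}$.
\end{prop}

\begin{proof}
Let $k$ be critical. By Corollary \ref{ssDV}, there is a $k$-semistable pair $(X,D)\in\cP$ such that $f$ is an eigenvector of non-zero weight for a 1-PS of $\mathbb T$. Moreover $b/k\in N(f)$.

If $\mathbb T$ has rank one, then $f$ has weight $b/k>0$, which must be $2$ or $1$. So $k\in\{1,2\}$, $\{3,6\}$, $\{6,12\}$ or $\{10,20\}$ for $X_1$, $X_2$, $X_3$ or $X_4$.

If $X$ is toric, then $N(f)$ lies on a line missing the origin. The only weight of $H^0(-2K_X)$ on the ray $\mathbb R_{>0}b$ is $(1,1)$, for $X_{1,1}$, and it gives $k=2$. In all other cases $N(f)$ is a segment $[p,p']$, with $p$ below and $p'$ above the line $\mathbb Rb$. Then $b=np+n'p'$ with $n,n'>0$ and $k=n+n'$.

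For $X_{1,1}$, every weight above the line has first coordinate at most $0$, so $p_1>0$. Symmetrically $p'_2>0$. For $X_{1,2}$, every weight below the line has second coordinate at most $0$, so $p'_2>0$. All such $p'$ satisfy $p'_1\le p'_2$, so $p_1>p_2$. The remaining possibilities give the following values of $k$. Rows are indexed by $p$, columns by $p'$, and a dash means that there is no positive solution.
$$\begin{array}{c|ccc}
X_{1,1}&(0,2)&(0,1)&(-1,1)\\ \hline
(2,0)&2&3&4\\
(1,0)&3&4&6\\
(1,-1)&4&6&-
\end{array}\qquad
\begin{array}{c|cccc}
X_{1,2}&(1,1)&(0,2)&(0,1)&(-1,1)\\ \hline
(2,0)&4&4&5&6\\
(1,0)&6&7&8&10\\
(0,-1)&10&-&-&-
\end{array}$$
All of these are in the stated set.
\end{proof}

\section{Relation to K-stability}

\subsection{The CM line bundle}

Let $\cN$ be the stack of $\mathbb Q$-Gorenstein families of pairs $(X,D)$ of the following kind. The surface $X$ is a del Pezzo surface of degree $5$ that is du Val away from at most one $\frac14(1,1)$ point. The curve $D\in|-2K_X|$ is irreducible, at worst nodal, and contained in the smooth locus.

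Deformations of $X$ have no local-to-global obstructions \cite[Proposition 3.1]{HP10}, and $H^1(-2K_X)=0$. So $\cN$ is a smooth irreducible Deligne--Mumford stack of dimension $15$. The complement $E=\cN\setminus\cP^\circ$ is a smooth divisor, cut out by the smoothing parameter of the $\frac14(1,1)$ point. Define a line bundle $h$ on $\cN$ by $2K+\cD=\pi^*h$; it is twice the Hodge class. We pull back $\lambda$, $\delta$ and $\kappa=12\lambda-\delta$ along the forgetful morphism $\varphi:\cN\to\overline{\cM}_6$.

\begin{prop}\label{CM}
On $\cN$ we have $\lambda_{\CM,c}=(1-2c)^3\big((k+\frac{25}2)h-\frac12\kappa\big)$. On $\cP^\circ$ we have isomorphisms of line bundles $h=8\lambda-\delta$ and $\theta=94\lambda-12\delta$. On $\cP$ we have $\lambda_{\CM,c}=(1-2c)^3\cL_k$.
\end{prop}

\begin{proof}
Since $-K-c\cD=(1-2c)(-K)-c\,\pi^*h$ and $K_X^2=5$, we get
$$\lambda_{\CM,c}=(1-2c)^3\big(kh-\pi_*(-K)^3\big).$$
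By adjunction, $K|_{\cD}=\pi^*h-\omega_{\cD}$, where $\omega_\cD$ is the relative dualizing class. Thus
$$2\pi_*(-K)^3=\pi_*\big((\cD-\pi^*h)K^2\big)=(\kappa-20h)-5h,$$
which gives the first formula.

On $\cP^\circ$, put $\epsilon=c_1(\mathcal E_1)$. We have $\pi_*\omega_\cD=\mathcal E_1\otimes h$ and $\pi_*\omega_\cD^2=(\mathcal E_2/h^{-1})\otimes h^2$. Mumford's isomorphism and Proposition \ref{classes} give
$$\lambda=6h+\epsilon,\qquad13\lambda-\delta=31h+5\epsilon.$$
So $\delta=47h+8\epsilon$. Hence $8\lambda-\delta=h$, $94\lambda-12\delta=-2\epsilon=\theta$ and $\kappa=25h-2\theta$. The last assertion follows on $\cP^\circ$, and therefore on $\cP$.
\end{proof}

\subsection{Du Val K-stability}

\begin{defn}\label{defDV}
A \emph{du Val test configuration} of $(X,D)\in\cP$ is a $\mathbb G_m$-equivariant family in $\cP$ over $\mathbb A^1$ with fiber $(X,D)$ over $1$. The pair $(X,cD)$ is \emph{du Val K-semistable} if $\lambda_{\CM,c}$ has non-negative weight on the central fiber of every such family. No condition is imposed on the singularities of the curves.
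\end{defn}

\begin{theorem}\label{thmDV}
Let $0<c<1/2$. A pair $(X,cD)$ with $(X,D)\in\cP$ is du Val K-semistable if and only if it is $k$-semistable. Hence these pairs form the smooth stack $[Z^{ss}(k)/G]$, with good moduli space $\M^{\GIT}(k)$. Moreover:
\begin{enumerate}
\item K-stable pairs in $\cP$ are $k$-stable;
\item a $k$-unstable pair fixed by a torus is destabilized by a du Val test configuration induced by a 1-PS of $\PGL(V)$ commuting with that torus.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} Since $\cP=[Z^\circ/G]$, the du Val test configurations are those induced by a 1-PS of $G$ with limit in $Z^\circ$. By Proposition \ref{CM}, $k$-semistability implies du Val K-semistability. Also, a K-stable pair that is $k$-semistable is $k$-stable. Indeed, a non-trivial 1-PS with $\mu^k=0$ would have its limit in $Z^\circ$ by Corollary \ref{ssDV}, giving a non-trivial normal test configuration with zero Futaki invariant.

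\emph{Step 2. Every du Val quintic $X$ carries a curve $D'$ such that $(X,D')$ is $k'$-stable for some $k'$.} Take $D'$ general, and choose $c'>1/17$ so close to $1/2$ that $(X,c'D')$ is K-stable. Some section of a multiple of $\lambda_{\CM,c'}$ on $\cM^K(c')$ is non-zero at this pair. By \eqref{big} and Proposition \ref{CM}, it gives an invariant section of a multiple of $\cL_{k'}$ on a big open subset of $Z$. The section extends to $Z$ by normality. So $(X,D')$ is $k'$-semistable, and hence $k'$-stable by Step 1.

\emph{Step 3.} Let $(X,D)$ be $k$-unstable, with $X=X_R$, and take $D'$ and $k'$ from Step 2. Consider the triples $(\rho,q,q')$ in which $\rho$ is a rational 1-PS of $\SL(V)$, the quadrics $q$ and $q'$ represent $(X,D)$ and $(X,D')$, and
\begin{equation}\label{LP}
\theta_R(\rho)+k\,h_R(\rho,q)\le-1,\qquad\theta_R(\rho)+k'h_R(\rho,q')\le a.
\end{equation}
By Proposition \ref{HM}, we can fix $a\in\mathbb Q$ so that such triples exist.

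We claim that $\theta_R$ attains a minimum on them. Fix $q$, $q'$ and a basis of $V$. On diagonal $\rho$, the functions $\theta_R$, $h_R(\cdot,q)$ and $h_R(\cdot,q')$ are maxima of rational linear forms. They depend only on which coordinates of $R$, $q$ and $q'$ are non-zero, so only finitely many triples of functions occur. For each of them, \eqref{LP} defines a rational polyhedron. It is bounded, because $\theta_R+k'h_R(\cdot,q')$ is positive away from the origin by the stability of $(X,D')$. The claim follows.

Let $(\rho,q,q')$ be a minimizer, and put $R_0=\lim_{\tau\to0}\rho(\tau)R$. Suppose that $X_{R_0}$ is not a du Val quintic. By Lemma \ref{bad}, the bad subspaces for $R_0$ form a non-empty projective scheme. It is $\rho$-invariant, so it contains a fixed point $F$. Choose $\rho_F$ commuting with $\rho$, and multiply it by a scalar 1-PS so that it lies in $\SL(V)$. Let $q_0$ be the component of $q$ of least $\rho$-weight. For small rational $\varepsilon>0$, \eqref{badineq} gives
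\begin{align*}
\theta_R(\rho+\varepsilon\rho_F)&=\theta_R(\rho)+\varepsilon\,\theta_{R_0}(\rho_F)<\theta_R(\rho),\\
h_R(\rho+\varepsilon\rho_F,q)&=h_R(\rho,q)+\varepsilon\,h_{R_0}(\rho_F,q_0)\le h_R(\rho,q),
\end{align*}
and likewise for $q'$. This contradicts minimality. So $X_{R_0}$ is a du Val quintic.

Now replace $q$ by a representative with $u(\rho,q)$ maximal, which preserves \eqref{LP}. Then $q_0$ does not vanish on $X_{R_0}$. Otherwise it would lie in $R_0\cdot\wedge^2V+\wedge^4V$, and subtracting a suitable element of $R\cdot\wedge^2V+\wedge^4V$ from $q$ would increase $u(\rho,q)$. Thus a multiple of $\rho$ induces a du Val test configuration of $(X,D)$ with negative weight. This proves the equivalence, and (1) follows from Step 1.

For (2), repeat Step 3 using only those $\rho$ that commute with the torus, and bases of eigenvectors for it. Proposition \ref{HM} provides an initial triple, and $F$ can be chosen invariant under both $\rho$ and the torus.
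\end{proof}

\subsection{VGIT wall-crossings}

\begin{prop}\label{exist}
The values $k=6,7,8,10,12,20$ and $k=\infty$ are critical.
\end{prop}

\begin{proof}
We use the notation of Section \ref{tori}, and write $\chi^p$ for the toric section of weight $p$. Choose $(X,f)$ as follows.
\begin{itemize}
\item For $k=6$ and $12$, take $X=X_3$ and $f$ of weight $2$ and $1$ respectively.
\item For $k=10$ and $20$, take $X=X_4$ and $f$ of weight $2$ and $1$ respectively.
\item For $k=7$ and $8$, take $X=X_{1,2}$ and $f=\chi^{(1,0)}+\chi^{(0,2)}$ and $\chi^{(1,0)}+\chi^{(0,1)}$ respectively.
\end{itemize}
In each case $b/k\in N(f)$, and the pair is fixed by a 1-PS $\rho_0$ with weight zero on $\cL_k$ and non-zero weight on $h$. It remains to prove that the pair is $k$-semistable.

If it is not, Theorem \ref{thmDV}(2) gives a du Val test configuration of negative weight, induced by a 1-PS $\rho$ that commutes with $\rho_0$. As its weight is non-zero, $\rho$ is not a multiple of $\rho_0$. So the central surface $X_0$ carries a faithful action of a rank two torus. Its total Milnor number is at least that of $X$, hence at least $3$. Therefore $X_0\simeq X_{1,2}$. This is impossible if $X$ has an $A_3$ or $A_4$ point.

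If $X=X_{1,2}$, then $X_0\simeq X$, so the test configuration comes from a 1-PS of $\Aut^0(X)=\mathbb G_a\rtimes\mathbb T$. Here $\mathbb G_a$ corresponds to the unique Demazure root $(-1,0)$. After replacing $f$ by $gf$ for some $g\in\mathbb G_a$, we may assume that the 1-PS lies in $\mathbb T$. The group $\mathbb G_a$ acts unipotently and preserves the second coordinate of the weights. So both weights of $f$ occur in $gf$, and $b/k\in N(gf)$. The weight \eqref{newton} is then non-negative, a contradiction.

For $k=\infty$, let $(A,V_5)$ correspond to $(\Sigma,2C)$ with $C\in|-K_\Sigma|$ smooth. This pair is K-stable for all $c<1/2$, and hence $k'$-semistable for all finite $k'$. Letting $k'\to\infty$ in the numerical criterion shows that $A\in\LG$ is semistable. Choose $e_0$ so that $\bar q$ is the square of a linear form, and act with weight $0$ on $V_5$ and weight $1$ on $e_0$. The limit $(A_0,V_5)$ has $d=5$. So the weight is $0$ on $\cO(1,0)$ and $5$ on $\cO(0,6)$. Thus $A_0$ is semistable, and $(A_0,V_5)$ is the required point of $Z^{ss}(\infty)$.
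\end{proof}

\begin{prop}\label{nontrivial}
Let $1<k\le\infty$ be critical, and let $k'>1$ be finite and different from $k$. Then the natural birational map $\M^{\GIT}(k')\dashrightarrow\M^{\GIT}(k)$ is not an isomorphism. If $k$ is finite, the wall-crossing at $k$ is a flip.
\end{prop}

\begin{proof}
By \eqref{big} and Theorem \ref{thmDV}(1), the $k'$-stable locus is big in $Z$. Suppose that the map is an isomorphism, and pull back the polarization of $\M^{\GIT}(k')$ to $Z^{ss}(k)$. We get a linearized line bundle on whose fibers all stabilizers act trivially. It agrees with a multiple of $\cL_{k'}$ on a big open set, and hence on all of $Z^{ss}(k)$. This contradicts criticality.

For finite $k>1$, the preimage in $Z^{ss}(k)$ of a prime divisor of $\M^{\GIT}(k)$ contains a divisor, so it meets every big open subset of $Z$. Hence any two of these quotients share a big open subset, namely the quotient of their common stable locus. So both morphisms $\M^{\GIT}(k\pm\varepsilon)\to\M^{\GIT}(k)$ are small, and they form a flip by \cite[Theorem 3.3]{Tha96}.
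\end{proof}

\section{The Hassett--Keel program in genus six}

\begin{notation}
Put $N_k=(94+8k)\lambda-(12+k)\delta$ and $N_\infty=8\lambda-\delta$. By Proposition \ref{CM}, the class $N_k$ pulls back to $\cL_k$ on $\cP^\circ$. For $\alpha=\alpha(c)$ and $\gamma=\frac{11}4-3\alpha$, one computes
\begin{equation}\label{scale}
K_{\M_6}+\alpha\delta=\frac{13}{94+8k}N_k,\qquad\gamma=\frac{13}{94+8k}\Big(k+\frac{25}2\Big).
\end{equation}
For $c=1/2$, these become $K_{\M_6}+\frac38\delta=\frac{13}8N_\infty$ and $\gamma=\frac{13}8$.
\end{notation}

\subsection{The log canonical models and their walls}

\begin{lemma}\label{open}
The morphism $\varphi$ identifies $\cP^\circ$ with a big open substack of $\overline{\cM}_6\setminus(\Delta_1\cup\Delta_2\cup\Delta_3)$.
\end{lemma}

\begin{proof}
The curve $D\subset X\subset\PP^5$ is canonically embedded. Its ideal is generated by the five Pfaffians and one further quadric, which is a non-zero-divisor modulo the Pfaffians. So $X$ is cut out by the quadrics involved in the linear syzygies of $D$, and $X$ is canonically determined by $D$. Hence $\varphi$ is an open immersion on $\cP^\circ$. The image meets $\Delta_0$. It also contains every smooth curve that is not hyperelliptic, trigonal, bielliptic or a plane quintic \cite[Section 1]{AK11}, and these four loci have codimension at least $2$.
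\end{proof}

\begin{theorem}\label{thmHK}
For every rational $0<c\le1/2$ we have $\M_6(\alpha(c))\simeq\M^{\GIT}(k)$.
\end{theorem}

\begin{proof}
By Lemma \ref{open} and the normality of $Z$,
$$H^0(Z,m\cL_k)^G=H^0(\cP^\circ,m\cL_k)=H^0\big(\overline{\cM}_6\setminus(\Delta_1\cup\Delta_2\cup\Delta_3),mN_k\big).$$
We must show that a non-zero section $s$ in the last space has order $n_i\ge0$ along $\delta_i$ for $i=1,2,3$.

Take a general pencil of plane cubics, of $(2,3)$-curves on $\PP^1\times\PP^1$, or of plane quartics, respectively. Attach a fixed general curve of genus $6-i$ at a base point. The resulting curves $\Gamma_i$ sweep out $\Delta_i$. They satisfy $\lambda\cdot\Gamma_i=i$, $\delta_i\cdot\Gamma_i=-1$ and $\delta_0\cdot\Gamma_i=12,20,27$, and they miss the other boundary divisors. Since $94+8k<8(12+k)$ and $(8\lambda-\delta)\cdot\Gamma_i=-3,-3,-2$, we have $N_k\cdot\Gamma_i<0$. The divisor $\operatorname{div}(s)-\sum_{j=1}^3n_j\delta_j$ is effective and does not contain $\Delta_i$. So $mN_k\cdot\Gamma_i+n_i\ge0$, and $n_i\ge0$.
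\end{proof}

Together with Theorem \ref{thmDV}, this proves Theorem \ref{B}. We call $\alpha_0$ a \emph{wall} if there are values $\alpha$ arbitrarily close to $\alpha_0$ for which $\M_6(\alpha)\dashrightarrow\M_6(\alpha_0)$ is not an isomorphism.

\begin{theorem}\label{thmWalls}
The walls in $(16/47,3/8]$ are the values $\alpha=\frac{32+3k}{94+8k}$ with
$$k\in\{1,2,3,4,5,6,7,8,10,12,20,\infty\}.$$
Those with $1<k<\infty$ are flips.
\end{theorem}

\begin{proof}
There are no other walls, by Theorem \ref{thmHK}, Section \ref{vgit} and Proposition \ref{candidates}. The values $k\ge6$ are covered by Propositions \ref{exist} and \ref{nontrivial}. The values $k\le5$ are covered by Theorem \ref{zhao}(3) and the isomorphism $\M^K(c)\simeq\M_6(\alpha(c))$ for $c\le11/52$, which is \cite[Theorem 1.3]{Zha23} and also follows from Theorem \ref{thmK} below.
\end{proof}

\subsection{The trigonal and plane quintic loci}

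Since there are no local-to-global obstructions, the general surface on a component of $E\subset\cN$ has the $\frac14(1,1)$ point as its only singularity. By Nakayama's classification (\cite[Table 6]{Nak07}, recalled in \cite[Section 2]{Zha22}), its minimal resolution is the blow-up of $\PP^1\times\PP^1$ at four points of a ruling, or of $\PP^2$ at five collinear points. So $E=E_T\sqcup E_Q$, where the general members of $E_T$ and $E_Q$ have type (T) and (Q). By Theorem \ref{zhao}(1), the same reasoning applies to the non-Gorenstein locus of $\cM^K(c)$. Hence
\begin{equation}\label{bigN}
\cN\cap\cM^K(c)\ \text{ is big in }\ \cM^K(c).
\end{equation}

\begin{prop}\label{blowup}
As valuations on $\M_6$, we have $\ord_{E_T}=\mult_T$ and $\ord_{E_Q}=\mult_Q$. On $\cN$ we have
$$h=8\lambda-\delta-E,\qquad\lambda_{\CM,c}=(1-2c)^3\Big(N_k-\big(k+\tfrac{25}2\big)E\Big).$$
\end{prop}

\begin{proof}
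We treat the two cases together, and write $E'$ for $E_T$ or $E_Q$. The construction of Section \ref{Kmod} works in families and gives a morphism $[B/\Aut^0(S)]\to E'$ of smooth stacks of dimension $14$. The class $K_{\widetilde X}+\widetilde C$ is the pull-back of the very ample class $K_S+C$. So $(S,C,L)$ is canonically recovered from $(X,D)$, and the morphism is an open immersion. On the blown-up family, $2K+\cD$ pulls back to the same class as $2K_S+\mathcal C+\mathcal L$, where $\mathcal C,\mathcal L\subset S\times B$ are the universal curves. Hence $h|_B=\cO(1,1)$.

Let $e$ be the codimension of the center of $E'$ on $\M_6$. Thus $e=2$ for $T$ and $e=3$ for $Q$, and in both cases $|L|=\PP^{e-1}$. For a general $C$, let $\ell$ be a line in $\{C\}\times|L|\subset B$. It is contracted by $\varphi$.

Near $E'$, write $K_\cN=\varphi^*K_{\M_6}+aE'$ with $a\ge0$. By Proposition \ref{CM}, we may also write $h=8\lambda-\delta-a'E'$ with $a'\in\mathbb Z$. Intersecting with $\ell$ gives
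$$(a+1)\,E'\cdot\ell=K_{E'}\cdot\ell=-e,\qquad-a'\,E'\cdot\ell=h\cdot\ell=1.$$
Since $E'\cdot\ell$ is an integer, we get $E'\cdot\ell=-1$, $a'=1$ and $a=e-1$.

Over a smooth variety, a divisor with center of codimension $e$ and discrepancy $e-1$ is the exceptional divisor of the blow-up of the generic point of its center. Indeed, its discrepancy over that smooth blow-up is at most $0$. This identifies the valuations. The formula for $\lambda_{\CM,c}$ follows by substituting $h=8\lambda-\delta-E$ in Proposition \ref{CM}.
\end{proof}

\begin{prop}\label{auto}
Let $k$ be finite. Every non-zero section $s$ of $mN_k$ on $\M_6$ satisfies $\mult_Ts\ge18m$ and $\mult_Qs\ge20m$.
\end{prop}

\begin{proof}
In both cases $\lambda|_B=\cO(6,0)$ and $\delta|_B=\cO(48,0)$, since the discriminant of $|C|$ has degree $48$. So $N_k|_B=\cO(-12,0)$, and $E|_B=\cO(-1,-1)$ by Proposition \ref{blowup}. Let $n$ be the multiplicity in question. The leading term of $\varphi^*s$ along $E_T$ or $E_Q$ is a non-zero section of $\cO(n-12m,n)$ on $B$, and hence on $|C|\times|L|$. In particular $n\ge12m$. This section is invariant under $\SL_2\times\SL_2$ or $\SL_3$. Choose $(C,L)$ where it does not vanish, and coordinates in which $L=\{x_0=0\}$.

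In case (T), give the coordinates of the first factor the weights $(1,-1)$. All monomials in the equation of $C$ have weight at least $-3$. Invariance forces $n-3(n-12m)\le0$, that is, $n\ge18m$. In case (Q), use the weights $(2,-1,-1)$. We get $2n-5(n-12m)\le0$, that is, $n\ge20m$.
\end{proof}

\begin{theorem}\label{thmK}
For every rational $0<c<1/2$,
$$\M^K(c)\simeq\Proj\bigoplus_{m\ge0}\Big\{s\in H^0(\M_6,mN_k):\ \mult_Ts,\ \mult_Qs\ge m\big(k+\tfrac{25}2\big)\Big\}.$$
The condition along $T$ is automatic for $c\le11/52$, and the one along $Q$ for $c\le1/4$. The Baily--Borel compactification of the period space is the Proj of the ring of sections of $mN_\infty$ with multiplicity at least $m$ along $T$ and $Q$.
\end{theorem}

\begin{proof}
The inequalities $k+\frac{25}2\le18$ and $k+\frac{25}2\le20$ are equivalent to $c\le11/52$ and $c\le1/4$. So the second assertion follows from Proposition \ref{auto}. For $c\le1/17$, both sides of the isomorphism are then $|-2K_\Sigma|/\mathfrak S_5$, by Theorem \ref{zhao}(1) and \cite[Proposition 4.3]{Mul14}.

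Let $c>1/17$. The space $\M^K(c)$ is the Proj of the section ring of $\lambda_{\CM,c}$ on the smooth stack $\cM^K(c)$. By \eqref{big} and \eqref{bigN}, the codimension one points of this stack are those of $\cP^\circ$, together with the generic points of whichever of $E_T$ and $E_Q$ meet it. The proof of Theorem \ref{thmHK} shows that $H^0(\cP^\circ,mN_k)=H^0(\M_6,mN_k)$. By Proposition \ref{blowup}, such a section is regular along $E_T$, as a section of $m(1-2c)^{-3}\lambda_{\CM,c}$, if and only if $\mult_Ts\ge m(k+\frac{25}2)$. The same holds for $Q$.

If $E_T$ does not meet $\cM^K(c)$, then $c\le11/52$ by Theorem \ref{zhao}(2), and the condition along $T$ holds in any case. Likewise, if $E_Q$ does not meet $\cM^K(c)$, then $c\le1/4$ and the condition along $Q$ holds. This proves the isomorphism. For the last assertion, apply the same argument to $h=N_\infty-E$ with $c$ close to $1/2$, and use Theorem \ref{zhao}(4).
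\end{proof}

By \eqref{scale}, this is Theorem \ref{A}.

\subsection{The model at $\alpha=3/8$}

Let $\Lambda=U^2\oplus E_8\oplus A_1^5$, of signature $(2,15)$, and let $\mathbb D$ be its period domain. The period space of \cite{AK11} is $\mathcal F=\mathbb D/\mathrm O(\Lambda)$. The period map sends $(X,D)$ to the period of the double cover of $X$ branched along $D$.

We recall the following from \cite[Theorem 1 and Section 3]{AK11}. The $(-2)$-vectors of $\Lambda$ define three prime divisors $\mathcal H_1,\mathcal H_2,\mathcal H_3\subset\mathcal F$. The period map identifies the coarse space of pairs in $\cP$ with $D$ smooth with the complement of these divisors. It maps the divisor of nodal curves birationally to $\mathcal H_1$. The divisors $\mathcal H_2$ and $\mathcal H_3$ correspond to plane quintics and to trigonal curves, and together they come from the $(-2)$-vectors $w$ with $w/2\in\Lambda^*$.

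\begin{theorem}\label{thmL}
The space $\M_6(3/8)$ is the Looijenga compactification of $\mathcal F^\circ=\mathcal F\setminus(\mathcal H_2\cup\mathcal H_3)$.
\end{theorem}

\begin{proof}
By the facts just recalled, the coarse space of $\cP^\circ$ is isomorphic to $\mathcal F^\circ$ in codimension one. The square of a $2$-form on the double cover is a section of $2K_X+D$, so $h$ corresponds to twice the automorphic line bundle. By the proof of Theorem \ref{thmHK}, $\M_6(3/8)$ is therefore the Proj of the section ring of the automorphic line bundle on $\mathcal F^\circ$.

By \cite[Corollary 7.5]{Loo03} (see also \cite[Section 2.1]{WW21}), this Proj is the Looijenga compactification, provided that every non-empty intersection in $\mathbb D$ of hyperplanes of the arrangement has dimension at least $3$. Let $w_1,\dots,w_n$ be independent $(-2)$-vectors with $w_i/2\in\Lambda^*$ whose hyperplanes meet in $\mathbb D$. They span a negative definite lattice, so $|(w_i,w_j)|<2$ for $i\ne j$. These products are even, so they vanish. Thus the classes $w_i/2$ are orthogonal and non-isotropic for the discriminant bilinear form, and hence independent in $\Lambda^*/\Lambda\simeq(\mathbb Z/2)^5$. So $n\le5$, and the intersection has dimension at least $10$.
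\end{proof}

\begin{remark}
For $c>1/17$, the space $\M_6(\alpha(c))$ is isomorphic in codimension one to the coarse space of $\cP^\circ$, by the proof of Proposition \ref{nontrivial}. So $\M^K(c)\dashrightarrow\M_6(\alpha(c))$ is a birational contraction. It is an open immersion on the Gorenstein K-stable pairs, and it contracts $E_T$ for $c>11/52$ and $E_Q$ for $c>1/4$. In particular, for $c>11/52$ the multiplicity conditions cannot be dropped from Theorem \ref{A}, and du Val K-stability cannot be replaced by K-stability in Theorem \ref{B}.
\end{remark}

\end{document}
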